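\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{The optimal error term in the gradient estimate of Cheng and Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the error term in the local Cheng-Yau estimate under the bound $Ric\geq-(m-1)$. On a ball of radius $R$ it has order $e^{-2R}$ if $m\geq4$, and it equals $8Re^{-2R}+O(e^{-2R})$ if $m=3$. For $m\geq4$, hyperbolic space does not give the best coefficient of $e^{-2R}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a complete noncompact Riemannian manifold of dimension $m$. Suppose that $Ric\geq-(m-1)$ on $B_p(R)$ and that $f$ is positive and harmonic on this ball. Denote by $\Lambda_m(R)$ the supremum of $|\nabla\log f|(p)$ over all such $M$, $p$ and $f$. The estimate of Cheng and Yau \cite{CY}, in the form given by Li and Wang \cite{LW}, says that $\Lambda_m(R)\leq m-1+C/R$. The leading term cannot be lowered. Munteanu \cite{Mu} proved that the error decays exponentially,
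\begin{equation}\label{mun}
\Lambda_m(R)\leq m-1+\frac{C_1}{R}e^{-C_2R},
\end{equation}
with $C_1=C_1(m)$ and a small universal constant $C_2>0$. He also noted that the Green's function of $\mathbb H^m$ has an error of order $e^{-2R}$.

The natural candidate for $\Lambda_m(R)$ is the best constant for a ball in $\mathbb H^m$. This is
\[
\lambda_m(R)=\frac{\sinh^{m-1}R}{\int_0^R\sinh^{m-1}s\,ds},
\]
see Section 3. As $R\to\infty$,
\begin{equation}\label{model}
\lambda_m(R)=m-1+o(e^{-2R})+
\begin{cases}(8R-4)e^{-2R},& m=3,\\[2pt]
\frac{2(m-1)^2}{m-3}\,e^{-2R},& m\geq4.\end{cases}
\end{equation}
For surfaces, Hu and Yu \cite{HY} proved that $\Lambda_2(R)=\lambda_2(R)=\coth(R/2)$, extending work of Xu \cite{X} and Hu, Xu and Yu \cite{HXY} on nonnegative curvature. For $m\geq3$ they obtained $\Lambda_m(R)\leq(2m-3)\coth(R/2)$. To our knowledge, (\ref{mun}) has remained the best bound for large $R$ in these dimensions. We prove the following.

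\begin{theorem}\label{main}
Let $m\geq3$ and $R\geq1$. Assume that $Ric\geq-(m-1)$ on $B_p(R)$, and let $f$ be positive and harmonic on $B_p(R)$. Then
\[
|\nabla\log f|(p)\leq
\begin{cases}2+(8R+C)e^{-2R},& m=3,\\
m-1+Ce^{-2R},& m\geq4,\end{cases}
\]
where $C$ depends only on $m$. Consequently
\[
\lambda_m(R)\leq\Lambda_m(R)\leq\lambda_m(R)+Ce^{-2R}.
\]
\end{theorem}

If the hypotheses hold on $B_p(2R)$, as in \cite{Mu}, the same bounds hold for $\sup_{B_p(R)}|\nabla\log f|$. By scaling, if $m\geq4$, $Ric\geq-(m-1)K$ and $\sqrt KR\geq1$, then
\[
|\nabla\log f|(p)\leq(m-1)\sqrt K+C\sqrt Ke^{-2\sqrt KR}.
\]

By (\ref{model}), the exponent $2$ is optimal, and so is the term $8R$ in dimension three. One may ask whether $\Lambda_m=\lambda_m$, as for surfaces. For $m\geq4$ this fails, even asymptotically.

\begin{theorem}\label{counter}
For every $m\geq4$,
\[
\liminf_{R\to\infty}e^{2R}\big(\Lambda_m(R)-\lambda_m(R)\big)>0.
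\]
\end{theorem}

Thus $\Lambda_m(R)-\lambda_m(R)$ has exact order $e^{-2R}$ for $m\geq4$. We do not determine its coefficient, and we do not know whether $\Lambda_3=\lambda_3$.

In a cut-off argument one has to bound $\Delta d(p,\cdot)$ and the angle between $\nabla f$ and $\nabla d(p,\cdot)$ separately, which loses in the exponent. We use (\ref{mun}) to control this angle. If $|\nabla\log f|\geq m-1$ at a point near $p$, then a hyperbolic law of cosines holds on a ball of radius $\kappa R$, on average and with exponentially small error. This is an almost rigidity argument in the style of Cheeger and Colding \cite{CC}; a weak Harnack inequality serves a similar purpose in \cite{HP}. We can then use barriers from $\mathbb H^m$ on this ball, move the center, and repeat. The errors are summable.

\section{Proof of the estimate}

Put $n=m-1$. We call $(M,p,f)$ \emph{admissible of radius $R$} if $Ric\geq-n$ on $B_p(R)$ and $f$ is positive and harmonic there. Define
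\[
t=d(p,\cdot),\qquad b=\frac1n\log\frac f{f(p)},\qquad y=e^b,\qquad u=|\nabla b|^2-1.
\]
The function $u$ does not depend on $p$. Applying (\ref{mun}) at each point gives
\begin{equation}\label{start}
u\leq Ce^{-c_0(R-t)}\qquad\text{for }t\leq R-1,
\end{equation}
with $c_0>0$. In particular it suffices to treat large $R$.

Let $T=\nabla^2b+(1+u)g-db\otimes db$. Since $\Delta b=-n(1+u)$ and
\[
|\nabla^2b|^2=|T|^2+\langle\nabla u,\nabla b\rangle+n(1+u)^2,
\]
the Bochner formula gives, as in \cite{LW},
\[
\Delta u+2(n-1)\langle\nabla b,\nabla u\rangle\geq2|T|^2+2n(1+u)u.
\]
Therefore $v=y^{n-1}u$ satisfies
\begin{equation}\label{boch}
\Delta v\geq m(1+u)v+2y^{n-1}|T|^2,\qquad\text{and in particular}\qquad\Delta v\geq mv.
\end{equation}
The functions $y^{-1}$ and $y^m$ solve $\Delta w=m(1+u)w$. The quotient $v/y^m=|\nabla y^{-1}|^2-y^{-2}$ is the analogue of the quantity used by Lee \cite{Le}.

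Differential inequalities for Lipschitz functions are understood weakly, and $\fint$ denotes an average. We use two standard facts. They follow by Moser iteration \cite[Section 8.6]{GT} from the local Sobolev and Poincar\'e inequalities of \cite{SC}. If $Ric\geq-n$ on $B_x(8)$ and $w\geq0$ there, then
\begin{align}
\Delta w\leq2mw\quad&\Longrightarrow\quad\fint_{B_x(2)}w^{2\alpha}\leq C\inf_{B_x(1)}w^{2\alpha},\label{harn}\\
\Delta w\geq-h\quad&\Longrightarrow\quad w(x)\leq C\fint_{B_x(2)}w+C\Big(\fint_{B_x(2)}|h|^m\Big)^{1/m}.\label{mvi}
\end{align}
Here $\alpha\in(0,1/2]$ and $C$ depend only on $m$.

Set $L=\kappa R$. The parameters $\kappa\in(0,1/100)$ and $\eta\in(0,1/2]$ will depend only on $m$. Constants may depend on $m,\kappa,\eta$, except that those in the exponent of $e^{CL}$ or $e^{CL-cR}$ depend only on $m$. We write $\E$ for any quantity bounded in absolute value by $Ce^{CL-cR}$. Only finitely many such bounds occur, so we may fix $\kappa$ so small that always $|\E|\leq Ce^{-10L}$. From now on $R$ is large.

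Our barriers are functions of
\[
D=R-\log(2\cosh t)\qquad\text{and}\qquad\beta=\frac y{2\cosh t}.
\]
By (\ref{start}), $|b|\leq t+1/2$ on $B_p(R/2)$. Hence $ce^{-2t}\leq\beta\leq2$ there.

\begin{lemma}\label{rigid}
Assume that $u(x_0)\geq0$ for some $x_0\in\overline{B_p(L)}$. Put $\phi=1/y$ and $E=\langle\nabla\cosh t,\nabla\phi\rangle-\phi\cosh t+1$. Then
\begin{equation}\label{av}
\fint_{B_p(3L)}(|u|+|E|)\leq\E.
\end{equation}
Moreover, for each $z\in\partial B_p(2L)$ and $\ell\in[1,L]$ there is a point $p'$ with $d(p,p')=2L-\ell$, $d(p',z)=\ell+\E$ and
\begin{equation}\label{cos}
\frac{y(z)}{y(p')}=2\beta(z)\sinh\ell\,\coth2L+\frac{\sinh(2L-\ell)}{\sinh2L}+\E.
\end{equation}
\end{lemma}

\begin{proof}
On $B_p(R/2)$ we have $u\leq\delta:=Ce^{-c_0R/2}$. Let $\omega=2\delta-u\in[\delta,2]$ and $w=y^{n-1}\omega$. Since $y^{n-1}$ is superharmonic, (\ref{boch}) gives
\[
\Delta w\leq2mw-2y^{n-1}|T|^2.
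\]
We have $\omega(x_0)\leq2\delta$. Applying (\ref{harn}) along chains of unit balls starting at $x_0$, we obtain $\fint_{B_p(4L)}\omega^{2\alpha}\leq\E$. Hence the averages of $\omega$ and $|u|$ are at most $\E$. Testing the inequality for $w$ with $\chi^2/w$, where $\chi$ is a Lipschitz cut-off, gives $\fint_{B_p(3L)}|T|^2/\omega\leq Ce^{CL}$. By the Cauchy-Schwarz inequality, $J=|u|+|T|$ has average at most $\E$ on $B_p(3L)$.

For $x\in B_p(3L)$ outside the cut locus, let $\gamma$ be the unit speed minimizing geodesic from $p$ to $x$. Put $I(x)=\sup_{s\leq t(x)}|E(\gamma(s))|$. Since $\nabla^2\phi=\phi((1+u)g-T)$,
\[
\frac d{ds}E(\gamma(s))=\phi\,\big(u-T(\gamma',\gamma')\big)\sinh s.
\]
Also $|E|\leq Ct$ for $t\leq1$. Thus, for $0<\varepsilon\leq1$,
\[
I(x)\leq C\varepsilon+Ce^{CL}\int_{\min\{\varepsilon,t(x)\}}^{t(x)}J(\gamma(s))\,ds.
\]
We integrate in polar coordinates. The volume density at $\gamma(t)$ is at most $(\sinh t/\sinh s)^n$ times the density at $\gamma(s)$, so $\fint_{B_p(3L)}I\leq C\varepsilon+\varepsilon^{-n}\E$. Optimizing in $\varepsilon$ gives $\fint_{B_p(3L)}I\leq\E$, which proves (\ref{av}).

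Volume comparison gives $|B_z(\varepsilon)|\geq ce^{-CL}\varepsilon^m|B_p(3L)|$. Hence there is $x$ with $d(x,z)\leq\E$ and $I(x)\leq\E$. Along its geodesic,
\[
\frac d{ds}\,\frac{\phi(\gamma(s))-\cosh s}{\sinh s}=\frac{E(\gamma(s))}{\sinh^2s}.
\]
Take $p'=\gamma(2L-\ell)$ and integrate from $2L-\ell$ to $t(x)=2L+\E$. As $\phi(x)=\phi(z)+\E$, we find
\[
\phi(p')\sinh2L=\sinh\ell+\phi(z)\sinh(2L-\ell)+\E.
\]
This is (\ref{cos}).
\end{proof}

Let $k=2+\eta$ if $m\geq4$, and $k=2$ if $m=3$. With a large constant $\Gamma=\Gamma(m,\eta)$, define
\begin{align*}
\Phi_0&=e^{-2D}\big[1+2\beta+4\beta^2(D-\log\beta)\big],\\
\Phi_1&=e^{-2D}\big[\beta^2(1-\Gamma e^{-\eta D}\beta^\eta)+e^{-\eta D}\beta^{2+\eta-k}\big].
\end{align*}
The function $\Phi_0$ is used only for $m=3$. Both are positive when $D$ is large and $0<\beta\leq2$.

\begin{lemma}\label{comp}
Assume that $u\geq0$ at some point of $\overline{B_p(L)}$. Let $\Phi=A_0\Phi_0+A_1\Phi_1$, where $A_i\geq0$ and $A_0=0$ if $m\geq4$. If $u\leq\Phi$ on $\partial B_p(2L)$, then
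\[
u\leq\Phi+C(A_0+A_1)e^{-L}e^{-2D}\qquad\text{on }\overline{B_p(L)}.
\]
\end{lemma}

\begin{proof}
Put $S=1/\beta=2\phi\cosh t$. Then $\Phi_i=e^{-2R}y^2H_i(S,b)$, where
\[
H_0=S^2+2S+4(R-b),\qquad H_1=1+e^{\eta(b-R)}(S^k-\Gamma).
\]
Let $\mathcal L=\Delta+2m\langle\nabla b,\nabla\cdot\rangle$. We have $\Delta\cosh t\leq m\cosh t$ and
\[
\langle\nabla b,\nabla\cosh t\rangle=y-\cosh t-yE.
\]
Therefore, on $B_p(3L)$ and up to errors bounded by $Ce^{CL}(|u|+|E|)$,
\begin{gather*}
\mathcal LS\leq2n(2-S),\qquad|\nabla S|^2=4S^2-4S-4\phi^2\leq4S(S-1),\\
\langle\nabla b,\nabla S\rangle=2-2S,\qquad|\nabla b|^2=1,\qquad\mathcal Lb=n+2.
\end{gather*}
Each $H_i$ is increasing and convex in $S$. So, up to errors of the same kind, $\mathcal LH_i\leq\mathcal DH_i$, where
\[
\mathcal D=4S(S-1)\partial_S^2+4(1-S)\partial_S\partial_b+\partial_b^2+2n(2-S)\partial_S+(n+2)\partial_b.
\]
For $n=2$ one checks that $\mathcal DH_0=0$. For every $n$,
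\begin{align*}
e^{\eta(R-b)}\mathcal DH_1={}&(2k-\eta)(2k-\eta-n-2)S^k\\
&+4k(n+1+\eta-k)S^{k-1}-\Gamma\eta(\eta+n+2).
\end{align*}
Our choice of $k$ makes the first coefficient negative. We fix $\Gamma$ so large that $\mathcal DH_1\leq0$ for all $S>0$.

Now $(\Delta-m)(y^mH)=y^m(\mathcal LH+muH)$. By (\ref{boch}), the function $w=y^{n-1}(u-\Phi)$ satisfies
\[
(\Delta-m)w\geq-h,\qquad h=C(A_0+A_1)e^{-2R}e^{CL}(|u|+|E|).
\]
The positive part $w_+$ vanishes on $\partial B_p(2L)$. Extended by zero outside $B_p(2L)$, it satisfies the same inequality on $B_p(3L)$. Integration gives $m\int w_+\leq\int_{B_p(3L)}h$. Since $|u|+|E|\leq Ce^{CL}$, it follows from (\ref{av}), (\ref{mvi}) and volume comparison that $w_+\leq(A_0+A_1)e^{-2R}\E$ on $\overline{B_p(L)}$. This proves the lemma.
\end{proof}

We now move the center. Assume the hypothesis of Lemma \ref{rigid}, let $z\in\partial B_p(2L)$, and choose $p'$ with $\ell=L/2$. Then $(M,p',f)$ is admissible of radius $\theta R$, where $\theta=1-3\kappa/2$, and $d(p',z)\leq\kappa\theta R$. Let $D',\beta'$ be the values at $z$ of the variables of this new triple. By (\ref{cos}),
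\begin{equation}\label{move}
|D'-D(z)|+|\beta'-\beta(z)|\leq Ce^{-L}.
\end{equation}

\begin{lemma}\label{order}
Let $\Phi=\Phi_1$ with $\eta=\kappa/2$ if $m\geq4$, and let $\Phi=\Phi_0$ if $m=3$. There is $R_0$ such that $u\leq C\Phi$ on $\overline{B_p(\kappa R)}$ for every admissible triple of radius $R\geq R_0$.
\end{lemma}

\begin{proof}
Let $A(R)\geq0$ be the best constant for radius $R$. In both cases, for large $D$ and $0<\beta\leq2$,
\[
\Phi\geq e^{-(2+\kappa/2)D},\qquad|\partial_D\Phi|+|\partial_\beta\Phi|\leq CDe^{-2D}.
\]
By (\ref{start}), $A$ is bounded on compact intervals of large radii.

Consider a triple of radius $R$. We may assume that $u\geq0$ somewhere in $\overline{B_p(L)}$. For $z\in\partial B_p(2L)$, (\ref{move}) gives
\[
u(z)\leq A(\theta R)\Phi(D',\beta')\leq(1+CRe^{-L/2})A(\theta R)\Phi(z).
\]
Lemma \ref{comp} then yields $A(R)\leq(1+CRe^{-\kappa R/2})A(\theta R)$. The product of these factors along a geometric sequence of radii is uniformly bounded. Hence $A$ is bounded.
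\end{proof}

At the center we have $\beta=1/2$ and $D=R-\log2$. So Lemma \ref{order} gives $u(p)\leq Ce^{-2R}$ for $m\geq4$, and $u(p)\leq CRe^{-2R}$ for $m=3$. To get the sharp constant for $m=3$, we need a precise bound at points toward which $f$ decays at almost the maximal rate.

\begin{lemma}\label{tail}
Let $m=3$. Suppose that $t(x)=\ell\in[\log R,L]$ and $y(x)\leq e^{-\ell}+e^{-2\ell}$. Then
\[
u(x)\leq(2+Ce^{-\alpha\ell})e^{-2(R-\ell)}.
\]
\end{lemma}

\begin{proof}
Normalize $f(p)=1$. The function $G(t)=(e^{2t}-1)^{-1}$ is subharmonic on $B_p(R)\setminus\{p\}$. Put $a=G(R)$, $\tilde f=f+a$ and $\varepsilon=2e^{-\ell}$. By (\ref{start}), $f\geq(1-\varepsilon)G$ where $t=\ell/2$. The maximum principle gives
\[
\psi:=\tilde f-(1-\varepsilon)G\geq0\qquad\text{for }\ell/2\leq t<R.
\]
Let $\tilde y=\tilde f^{1/2}$, $\tilde b=\log\tilde y$ and $\tilde u=|\nabla\tilde b|^2-1\leq u$. Define
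\[
Z=\tilde y^2\tilde u/a,\qquad Q=2\tilde y\cosh t,\qquad\nu=Q-1+2\varepsilon.
\]
Since $\psi\geq0$, we have $\nu\geq\varepsilon$ for $t\geq\ell/2$. The operator $\mathcal L'=\Delta-2\langle\nabla\tilde b,\nabla\cdot\rangle$ satisfies $\mathcal L'(\tilde yw)=\tilde y(\Delta w-3(1+\tilde u)w)$. By (\ref{boch}) for $\tilde f$, the Laplacian comparison and concavity,
\begin{equation}\label{three}
\mathcal L'Z\geq0,\qquad\mathcal L'\tilde y^4=0,\qquad\mathcal L'\nu^\alpha\leq0\qquad\text{on }\{Z>0,\ t>\ell/2\}.
\end{equation}

We first claim that $Z(z)\leq C$ if $\ell/2\leq t(z)\leq R-10$ and $Q(z)\leq2$. Since $\tilde y(z)\leq2e^{-t(z)}$, it suffices to show that $u(z)\leq Ce^{-2d}$, where $d=R-t(z)$. For $d\leq R_0$ this follows from (\ref{start}). Otherwise, take $p'$ on a minimizing geodesic from $p$ to $z$, at distance $t'=\min\{\ell/2,\kappa d\}$ from $z$. Integrating (\ref{start}) gives $b(p')\geq-t(p')-C$. So the triple $(M,p',f)$, of radius $d+t'$, has $\beta'\leq Ce^{-2t'}$ at $z$. By Lemma \ref{order},
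\[
u(z)\leq Ce^{-2d}(1+de^{-4t'})\leq Ce^{-2d},
\]
where we used $\ell\geq\log R$.

Next we claim that $Z(z)\leq C\nu(z)^\alpha$ if $t(z)=R-10$ and $Q(z)\leq2$. On $B_z(8)$, both $\tilde f$ and $G$ are comparable to $a$, and $\tilde u$ is bounded. Also $\psi(z)\leq(Q^2-1+\varepsilon)G\leq Ca\nu(z)$. The function $w=\psi/a+\nu(z)$ is positive, bounded and superharmonic. Thus (\ref{harn}) gives $\fint_{B_z(2)}w^2\leq C\nu(z)^{2\alpha}$, and testing with $\chi^2/w$ gives $\fint_{B_z(2)}|\nabla\log w|^2\leq C$. Hence
\[
\fint_{B_z(2)}|\nabla w|\leq C\nu(z)^\alpha.
\]
From $|\nabla G|=2G(1+G)$ we get $|\nabla\tilde f|\leq2(1+G)\tilde f+a|\nabla w|$. So $\tilde u_+\leq C(a+|\nabla w|)$. As $a\leq\nu(z)$, the claim follows from (\ref{mvi}) for the subharmonic function $(\tilde y\tilde u)_+$.

By the two claims,
\[
Z\leq C\nu^\alpha+C(e^{\ell/2}\tilde y)^4
\]
on the boundary of $\{\ell/2<t<R-10,\ Q<2,\ Z>0\}$. By (\ref{three}), this holds in the interior too. At $x$ we have $Q<2$, $\nu\leq Ce^{-\ell}$ and $\tilde y\leq Ce^{-\ell}$. Therefore $Z(x)\leq Ce^{-\alpha\ell}$. Finally, $1+u=(1+\tilde u)(1+a/f)^2$, and $a/f(x)\leq(1+Ce^{-\ell})e^{-2(R-\ell)}$ by (\ref{start}). The lemma follows.
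\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\nabla\log f|=n\sqrt{1+u}\leq n+nu/2$, the case $m\geq4$ follows from Lemma \ref{order}.

Let $m=3$ and $\eta=\alpha\kappa/21$. On $\overline{B_p(2L)}$ we have $\beta\geq ce^{-4L}$, so
\begin{equation}\label{absorb}
\Phi_0\geq e^{-2D},\qquad\Phi_1\geq ce^{-2\eta R}e^{-2D}.
\end{equation}
Let $A(R)\geq0$ be the least constant such that $u\leq2\Phi_0+A(R)\Phi_1$ on $\overline{B_p(L)}$ for all admissible triples of radius $R$. It is bounded on compact intervals of large radii. As before, assume that $u\geq0$ somewhere in $\overline{B_p(L)}$, and let $z\in\partial B_p(2L)$.

Case 1: $\beta(z)\geq e^{-L/2}$. By (\ref{move}), $|\log(\beta'/\beta(z))|\leq Ce^{-L/2}$. For large $D$, the function $\log\Phi_1$ is uniformly Lipschitz in $(D,\log\beta)$. Hence at $z$,
\[
u\leq2\Phi_0+CRe^{-L}e^{-2D}+(1+Ce^{-L/2})A(\theta R)\Phi_1.
\]

Case 2: $\beta(z)<e^{-L/2}$. Choose $p'$ by Lemma \ref{rigid} with $\ell=L/7$. Then (\ref{cos}) gives $y(z)/y(p')\leq e^{-\ell}+Ce^{-5\ell/2}$. So Lemma \ref{tail} applies to $z$ and the triple $(M,p',f)$ of radius $R-2L+\ell$. Since $\alpha\ell=3\eta R$, it yields
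\[
u(z)\leq(2+Ce^{-3\eta R})e^{-2D}.
\]

In both cases, (\ref{absorb}) shows that $u\leq2\Phi_0+A'\Phi_1$ on $\partial B_p(2L)$, where $A'+1=(1+Ce^{-\eta R})(A(\theta R)+1)$. Lemma \ref{comp} and (\ref{absorb}) now give
\[
A(R)+1\leq(1+Ce^{-\eta R})(A(\theta R)+1).
\]
Thus $A$ is bounded. At $p$ we have $\Phi_0=(4R+8)e^{-2R}$ and $\Phi_1\leq Ce^{-2R}$. Hence $u(p)\leq(8R+C)e^{-2R}$, as required.

The upper bound for $\Lambda_m$ follows from (\ref{model}). The lower bound is proved at the start of Section 3.
\end{proof}

Integration along a minimizing geodesic gives the following Harnack inequality.

\begin{corollary}
In the setting of Theorem \ref{main}, let $d=R-d(p,x)\geq1$. If $m\geq4$, then
\[
\Big|\log\frac{f(x)}{f(p)}\Big|\leq(m-1)\,d(p,x)+Ce^{-2d}.
\]
If $m=3$, the same holds with error $Cde^{-2d}$.
\end{corollary}

\section{Sharpness of the result}

From the previous notation we keep only $n=m-1$. In polar coordinates $(r,\vartheta)$ on $\mathbb H^m$, the functions $\vartheta_i/\lambda_m(r)$ are harmonic, and $1/\lambda_m(r)\sim r/m$ at $r=0$. Let $f>0$ be harmonic on $B_p(R)$ with $f(p)=1$. Its boundary values form a probability measure $\pi$ on $S^n$. Taking the spherical harmonic component of degree one, we find
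\[
\nabla f(p)=\lambda_m(R)\int\vartheta\,d\pi.
\]
So the best constant in $\mathbb H^m$ is $\lambda_m(R)$, attained by the Poisson kernel.

To exceed it, we lengthen the geodesics in a thin tube. This makes a dent in large geodesic spheres, while changing harmonic functions much less.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $n\geq3$. We use coordinates $(X,Y)\in\mathbb R^n\times(0,\infty)$ and put $\rho=|X|$. There are two small parameters, $\delta$ and $\tau$, chosen in this order. The constants $c,C,K_i$ are independent of both. A subscript $\delta$ indicates dependence on $\delta$.

\smallskip
\emph{Step 1: the metric.} Let $\varrho=(\rho^2+\delta^2)^{1/2}$ and
\[
a(\rho)=\chi(\rho)(\varrho^{-1}+\varrho^{-1/2}),
\]
where $\chi$ is a smooth nonincreasing cut-off, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $N$ be $\mathbb R^n$ with the smooth metric
\[
g_N=e^{2B}d\rho^2+e^{2B(0)}\rho^2g_{S^{n-1}},\qquad B=-K_1\tau a.
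\]
Its sectional curvatures are $e^{-2B}B'/\rho$ and $(e^{-2B(0)}-e^{-2B})/\rho^2$. Hence $Ric_N\geq0$, and $Ric_N\geq K_1\tau\varrho^{-3}g_N$ for $\rho\leq1/2$.

Let $\mu(Y)$ be the sixth power of a nonzero smooth function supported in $[2,3]$. Let $w_0=F(\rho^2+Y^2)$, where $F(s)=e^{-K_0/(25-s)}$ for $s<25$ and $F=0$ otherwise. For $Y\geq1/2$, define
\[
g=\Omega^{-2}\bar g,\qquad\bar g=dY^2+g_N,\qquad\Omega=Y+\tau w,\qquad w=K_2w_0-\mu a.
\]
Extend $g$ to a complete metric on the half space. We claim that $Ric_g\geq-ng$ for $Y\geq1/2$. The conformal change formula gives
\begin{equation}\label{ric}
\frac\Omega\tau(Ric_g+ng)=\frac\Omega\tau Ric_N+(n-1)\bar\nabla^2w+\Big(\bar\Delta w-\frac n\Omega\big(2w_Y+\tau|\bar\nabla w|^2\big)\Big)\bar g.
\end{equation}
As $\tau\to0$, the terms involving $w$ tend to
\[
\mathcal R(w)=(n-1)\partial^2w+(\Delta_0w-2nw_Y/Y)g_0,
\]
where $\partial$ and $\Delta_0$ refer to the Euclidean metric $g_0$.

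Choose $K_0$ so large that $|F'|$ is at most a small multiple of $F''$. Then $\mathcal R(w_0)\geq\frac12F''g_0$. Off the support of $\mu a$, the error made in passing to $\mathcal R$ is $O_\delta(\tau)F''$. So (\ref{ric}) is nonnegative there.

For $\rho\leq1/2$ we have $\Delta_0a\leq-\frac14\varrho^{-5/2}$, because $n\geq3$. Also $|\mu'|\leq C\mu^{5/6}$ and $|\mu''|\leq C\mu^{2/3}$. Therefore
\begin{align*}
\mathcal R(-\mu a)&\geq\big(\tfrac14\mu\varrho^{-5/2}-C\mu^{5/6}\varrho^{-2}-C\mu^{2/3}\varrho^{-1}\big)g_0-C\varrho^{-3}|dX|^2\\
&\geq-Cg_0-C\varrho^{-3}|dX|^2,
\end{align*}
by Young's inequality. For large $K_1$, the last term is absorbed by $\Omega Ric_N/\tau$. For $\rho\geq1/2$ we have $|\mathcal R(\mu a)|\leq C$. Since $F''\geq c$ on the support of $\mu a$, a large $K_2$ makes (\ref{ric}) positive there for small $\tau$. This proves the claim.

\smallskip
\emph{Step 2: the domain.} Put
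\[
\psi=\log Y+\tau\int_Y^\infty w(X,s)s^{-2}ds,\qquad\cO=\{Y>1/2,\ \psi>0\}.
\]
Outside the compact set $\{\rho\leq5,\ 1/2\leq Y\leq5\}$ we have $|\nabla\psi|_g=1$. Inside it, $|\nabla\psi|_g\leq1+O_\delta(\tau^2)$. A minimizing geodesic has bounded length in this set. So for large $R$,
\begin{equation}\label{ball}
B_{(0,e^R)}(R-C_\delta\tau^2)\subset\cO.
\end{equation}
The boundary of $\cO$ is a graph $Y=1+\tau h(\rho)+O_\delta(\tau^2)$, equal to $Y=1$ for $\rho\geq5$. Here $h=ca-h_0$, where $c>0$ and $h_0$ is smooth, compactly supported and independent of $\delta$.

\smallskip
\emph{Step 3: a test function.} The radial solution of $\Delta_Nq=2n$, $q(0)=0$, satisfies
\[
q'=2ne^B\rho^{1-n}\int_0^\rho e^Bs^{n-1}ds.
\]
Since $|B|\leq C\tau/\rho$ and $B=0$ for $\rho\geq1$, we have $|q'-2\rho|\leq C\tau\min\{1,\rho^{1-n}\}$. Thus for $\rho\geq1$,
\begin{equation}\label{q}
q=\rho^2+q_0+q_1\rho^{2-n},\qquad|q_0|\leq C\tau.
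\end{equation}
Fix $K_3$ with $K_3\tau\geq2|q_0|+\tau$. Let $\sigma(Y)$ solve $\sigma''-(n-1)\sigma'/Y=-2n(Y^n-1)$ with $\sigma(1)=\sigma'(1)=0$. Then $\sigma=O(|Y-1|^3)$, and
\[
V=(Y^n-1)(q+K_3\tau)+\sigma
\]
is harmonic for $Y^{-2}\bar g$. Both $\Delta_gV$ and $V|_{\partial\cO}$ have compact support and size $O_\delta(\tau)$.

The function $\Theta=(Y/(Y^2+\rho^2))^{n-1/4}$ satisfies $\Delta\Theta=-\frac14(n-\frac14)\Theta$ in the hyperbolic metric. Since $|\Delta_N\Theta-\Delta_{\mathbb R^n}\Theta|\leq C_\delta\tau Y^{-2}\Theta$, we have $\Delta_g\Theta\leq-c\Theta$ on $\cO$ for small $\tau$. Using this barrier, we solve
\[
\Delta_g(V+\zeta)=0\ \text{ in }\cO,\qquad V+\zeta=0\ \text{ on }\partial\cO,\qquad|\zeta|\leq C_\delta\tau\Theta.
\]
By Schauder estimates and uniqueness, $\zeta/\tau$ converges locally in $C^1$, up to the boundary, as $\tau\to0$. The limit $\dot\zeta$ is the decaying solution on the horoball $\{Y>1\}$ of
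\[
\Delta_{\mathbb H^m}\dot\zeta=(n-1)\big(Y\langle\partial w,\partial V_0\rangle-w\,\partial_YV_0\big),\qquad\dot\zeta|_{Y=1}=-nh\rho^2,
\]
where $V_0=(Y^n-1)\rho^2+\sigma$.

We estimate $\partial_Y\dot\zeta(0,1)$. The contributions of $w_0$ and $h_0$ do not depend on $\delta$. The source coming from $\mu a$ is supported in $\{\rho\leq1,\ 2\leq Y\leq3\}$ and bounded by $C/\varrho$, since $|\partial_\rho V_0|\leq C\rho$ there. Its $L^1$ norm is bounded, and hence so is its contribution. What remains is the boundary value $-nca\rho^2\leq0$. By the standard boundary estimate for smooth elliptic operators, the Poisson kernel of the horoball at the point $(0,Y)$ is at least $c(Y-1)|X|^{-n-1}$ for $Y-1\leq|X|\leq1$. Therefore
\[
\partial_Y\dot\zeta(0,1)\leq C-c\int_0^{1/2}a\,d\rho\leq C-c\log(1/\delta).
\]
Fix $\delta$ so that this is less than $-nK_3$. At the point of $\partial\cO$ with $X=0$ we then have, for small $\tau$,
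\[
\partial_Y(V+\zeta)=\tau\big(nK_3+\partial_Y\dot\zeta(0,1)\big)+o(\tau)<0.
\]

Choose smooth radial boundary data, nonnegative and not identically zero, supported where the inner normal derivative of $V+\zeta$ is negative. Let $f$ be the harmonic extension to $\cO$. It is radial in $X$, and $0<f\leq C'\Theta$ for some $C'$. The Cheng-Yau estimate gives the same bound for $|\nabla f|_g$ away from $\partial\cO$. These bounds justify the integrations below.

For $Y\geq5$, the functions $I_0=\int_Nf$ and $I_2=\int_Nfq$ are $o(Y^n)$ and satisfy
\[
I_0''-\tfrac{n-1}YI_0'=0,\qquad I_2''-\tfrac{n-1}YI_2'=-2nI_0.
\]
After scaling $f$, we thus have $I_0=1$ and $I_2=\frac n{n-2}Y^2+\gamma$ for a constant $\gamma$. A direct computation gives
\[
Y^{1-n}\int_N(fV_Y-Vf_Y)=n\Big(\gamma+\frac n{n-2}+K_3\tau\Big).
\]
The same expression with $\zeta$ in place of $V$ tends to zero as $Y\to\infty$. By Green's formula, the sum of the two equals the integral over $\partial\cO$ of $f$ times the inner normal derivative of $V+\zeta$. This is negative, so
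\begin{equation}\label{gamma}
2q_0-\gamma>\frac n{n-2}+\tau.
\end{equation}

\emph{Step 4: the gradient on the axis.} Now $\tau$ is fixed as well. Let $j_\xi$ be the radial solution of $\Delta_Nj=-\xi^2j$ with $j_\xi(0)=1$. The energy $j^2+|\nabla j|^2/\xi^2$ is nonincreasing in $\rho$. Hence $|j_\xi|\leq1$ and $|j_\xi-1|\leq\xi^2q/2n$. For $\rho\geq1$, in terms of Bessel functions,
\[
j_\xi=\Gamma(\tfrac n2)\Big(\frac2{\xi\rho}\Big)^{\frac n2-1}\Big(P_1(\xi)J_{\frac n2-1}(\xi\rho)+P_2(\xi)Y_{\frac n2-1}(\xi\rho)\Big).
\]
On $[1,2]$ we have $j_\xi=1-\xi^2q/2n+O(\xi^4)$ in $C^1$ as $\xi\to0$. Matching with (\ref{q}) gives
\[
P_1=1-q_0\xi^2/2n+o(\xi^2),\qquad P_2=O(\xi^n).
\]
Put $\hat f(\xi,Y)=\int_Nfj_\xi$. The inversion formula for radial Sturm-Liouville operators \cite{Ch}, see also \cite{BG}, reads
\[
f(0,Y)=\mathrm{const}\int_0^\infty\hat f(\xi,Y)\,\frac{\xi^{n-1}d\xi}{P_1^2+P_2^2}.
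\]
For $Y\geq5$, the function $\hat f$ is bounded and solves $\hat f_{YY}-(n-1)\hat f_Y/Y=\xi^2\hat f$. Hence $\hat f=k(\xi Y)\varphi(\xi)$, where $k(z)$ is the multiple of the modified Bessel function $z^{n/2}K_{n/2}(z)$ with $k(0)=1$. We have $|\varphi(\xi)|\leq1/k(5\xi)$, and $k$ decays exponentially. So frequencies bounded away from zero contribute an exponentially small amount as $Y\to\infty$.

As $z\to0$, $k(z)=1-z^2/(2n-4)+o(z^2)$. By dominated convergence, $\hat f=1-\xi^2I_2/2n+o(\xi^2)$ for fixed $Y$. Thus $\varphi=1-\gamma\xi^2/2n+o(\xi^2)$. Using
\[
\int_0^\infty k(z)z^{n+1}dz=2n^2\int_0^\infty k(z)z^{n-1}dz,
\]
we obtain
\[
f(0,Y)=\mathrm{const}\cdot Y^{-n}\big(1+n(2q_0-\gamma)Y^{-2}+o(Y^{-2})\big).
\]
This expansion can be differentiated, because the same argument applies with $zk'(z)$ in place of $k(z)$. Therefore
\[
|\nabla\log f|(0,e^R)=n+\big(2n(2q_0-\gamma)+o(1)\big)e^{-2R}.
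\]
Together with (\ref{ball}) and (\ref{gamma}), this gives
\[
\liminf_{R\to\infty}e^{2R}(\Lambda_m(R)-n)\geq e^{-2C_\delta\tau^2}\Big(\frac{2n^2}{n-2}+2n\tau\Big).
\]
For small $\tau$ the right hand side exceeds $2n^2/(n-2)$. In view of (\ref{model}), the theorem follows.
\end{proof}

\end{document}
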